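# Exact Anomalous Conductivities with Explicit Symmetry Breaking in Holography

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve for anomaly-induced transport in a five-dimensional Einstein–Maxwell–scalar model with gauge and mixed gauge-gravitational Chern–Simons terms. A mass $M$ breaks a combination of the axial symmetry and a non-anomalous one. With full backreaction, and for all $M$, $T$ and chemical potentials, the sixteen chiral magnetic and vortical conductivities follow from one integral formula built on a single positive radial profile. At small density we prove that the mass transfers the response monotonically from the axial to the non-anomalous current, and we obtain the large-$M$ limits and exponents. At high density the transfer can run backwards: the non-anomalous chiral magnetic current reverses its sign.

## 1 Introduction

Gauge/gravity duality [1] turns the anomalies of a strongly coupled field theory into Chern–Simons terms of a classical bulk action. It has been a principal tool for computing the chiral magnetic and vortical effects [2], including the $T^2$ term tied to the mixed gravitational anomaly [3].

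Megías [4] found that explicit symmetry breaking lets these effects reach currents that have no anomaly. Tamang, Rai, Landsteiner and Megías [5, 6] added backreaction and the gravitational anomaly. They computed the conductivities numerically, observed that the axial response falls and the non-anomalous response rises with $M$, and gave a decoupling argument for $M\to\infty$. Spontaneous breaking was then treated numerically in the probe limit [7]. The closest analytic work concerns superfluids with one $U(1)$ and no gravitational anomaly. Integral formulae for that case were derived in [8], and [9] argued that they reduce the chiral magnetic conductivity to $1/3$ of its normal value as $T\to0$. The same factor appears at large explicit breaking [10].

Here we treat the model of [5, 6] analytically. We extend the formulae of [8] to the whole conductivity matrix, including the gravitational anomaly. We then derive four consequences:

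- The non-anomalous chiral magnetic effect reverses sign at high density, so the trend seen in [5, 6] is not universal.
- At small density that trend holds for every $M/T$, with full scalar backreaction.
- The thermal vortical conductivities approach their limit with the exponent $\sqrt{17}-1$, and the large-$M$ magnetic conductivities contain terms that the decoupling argument misses.
- The value $1/3$ of [9] is a lower bound at all temperatures.

Section 2 sets up the model, and Section 3 reduces the fluctuation problem to zero momentum. Section 4 contains the conductivities and their dependence on the chemical potentials and on $M$. Section 5 discusses the scope of the results.

## 2 Holographic Model

### 2.1 Action

With unit AdS radius, the action of [6] is

$$
S=\frac1{16\pi G}\int\!\sqrt{-g}\,\Big[R+12-\tfrac14\big(F_V^2+F_A^2+F_W^2\big)-|D\phi|^2+3|\phi|^2\Big]+S_{\rm CS}+S_{\rm bdy},
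$$

$$
S_{\rm CS}=\frac1{4\pi^2}\int A\wedge\Big(\tfrac13\,dA\wedge dA+dV\wedge dV+\tfrac1{24}\,{\rm tr}\,R\wedge R\Big). \tag{1}
$$

Here $D\phi=(\partial-iA_-)\phi$ and $A_\pm=A\pm W$. The field $W$ couples to the non-anomalous current.

We use covariant currents, with $\vec J_X=\sum_{s}\sigma_{Xs}\vec B_s+\sigma_{X\varepsilon}\vec\Omega$. The index $s$ runs over $v,a,w$, and $X$ also includes the energy current $\varepsilon$. The vorticity is the curl of the boundary value of $\delta g_{ti}/r^2$. Thus $\sigma_{Xs}=\sigma^B_{Xs}$ and $\sigma_{X\varepsilon}=\sigma^V_X$ are the zero-frequency Kubo coefficients of [5]. The orientation is fixed by $\sigma_{vv}=\mu_a/2\pi^2$ at $M=0$.

### 2.2 Background solution

The background is

$$
ds^2=-N^2dt^2+d\rho^2+r^2d\vec x^{\,2},\qquad N^2=r^2f,\qquad d\rho=\frac{e^{\chi/2}dr}{r\sqrt f}.
$$

At the boundary $f\to1$, $\chi\to0$, $r\phi\to M$ and $S_t\to\mu_s$ for $S=V,A,W$. All $S_t$ vanish at the horizon, and $T>0$. Primes denote $d/d\rho$. We write $u=r_h^2/r^2$, $\mu_\pm=\mu_a\pm\mu_w$ and $\Phi=A_{t-}$.

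The fluxes $q_S=r^3S_t'/N$ obey

$$
q_v'=q_+'=0,\qquad q_-'=4\phi^2r^3\Phi/N. \tag{2}
$$

Hence $V_t=\mu_vp$ and $A_{t+}=\mu_+p$, where $p$ rises from 0 to 1 with $p'\propto N/r^3$. Also $\Phi=\mu_-\eta$, where $\eta$ is increasing and convex in $p$, so that $0\le\eta\le p$.

The function $K=r(N/r)'$ equals $2\pi T$ at the horizon and vanishes at the boundary. The difference of the $tt$ and $ii$ Einstein equations integrates to the standard Noether identity

$$
2r^3K=4\pi Tr_h^3+V_tq_v+\tfrac12A_{t+}q_++\tfrac12\Phi q_-. \tag{3}
$$

## 3 Fluctuations

### 3.1 Modes at zero momentum

We replace $dt$ by $e=dt+\alpha$ in the metric and write $S=S_t\,e+\mathcal S$. The one-forms $\alpha$ and $\mathcal S$ are static and transverse, have momentum $k$, and are regular at the horizon. Then $\delta g_{ti}=-N^2\alpha_i$ and $\delta S=\mathcal S+S_t\alpha$. The other vector components of the metric decouple, since they have the opposite parity under time reversal combined with charge conjugation.

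At $k=0$, Kaluza–Klein reduction along $t$ gives the quadratic Lagrangian

$$
\frac{Nr}2\Big[N^2\alpha'^2-G_v^2-\tfrac12G_+^2-\tfrac12G_-^2-2\phi^2\mathcal A_-^2\Big],\qquad G_S=\mathcal S'+S_t\alpha'.
$$

The momenta conjugate to $\mathcal V$, $\mathcal A_+$ and $\alpha$ are radially constant and vanish at the horizon. Therefore $G_v=G_+=0$ and $2N^2\alpha'=\Phi G_-$.

Three solutions are constant shifts of $\mathcal V$, $\mathcal A_+$ and $\alpha$. For the fourth, set $\psi=\mathcal A_-$ and $\Pi=NrG_-$. It satisfies

$$
\Pi'=4Nr\phi^2\psi,\qquad \psi'=\frac{\Pi}{Nr}\Big(1-\frac{\Phi^2}{2N^2}\Big),\qquad \alpha'=\frac{\Phi\Pi}{2N^3r}, \tag{4}
$$

with $\Pi_h=0$, $\psi(\infty)=1$ and $\alpha(\infty)=0$. From now on $\alpha$ denotes this profile. The mode has $\delta A_-=g$, $\delta V=\mu_v\beta$ and $\delta A_+=\mu_+\beta$, where

$$
g=\psi+\Phi\alpha,\qquad \beta=-\int_\rho^\infty\alpha\,dp .
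$$

**The mode exists on every background with $\phi\not\equiv0$, and outside the horizon**

$$
\psi>0,\qquad \Pi>0,\qquad g>\eta . \tag{5}
$$

To prove this, start from $\psi_h=1$. For $\mu_-=0$ the function $\psi$ is increasing, and positivity is immediate. Otherwise take $\mu_->0$, so that $q_->0$. Consider the Wronskian with the boosted brane, $H=q_-\psi-\Pi\Phi/f$, a version of which appears in [8]. Equations (2)–(4) give

$$
H'=\frac{\Pi\Phi}{N^3r}\Big(4\pi Tr_h^3+V_tq_v+\tfrac12A_{t+}q_+\Big),\qquad \Big(\frac g\Phi\Big)'=-\frac{NH}{r^3\Phi^2}.
$$

The bracket is positive. As long as $\psi>0$, we therefore have $\Pi\ge0$ and $q_-\psi\ge H\ge H_h>0$, so $\psi$ has no zero. It cannot vanish at infinity either, since then $\psi=O(r^{-2})$ while $q_-=O(\ln r)$. We may thus normalize $\psi(\infty)=1$. Finally, $g/\Phi$ decreases to $1/\mu_-$, which gives $g>\eta$. For $\mu_-=0$, the same inequality follows from $(\psi/\eta)'<0$, by the same Wronskian with $\eta$ in place of $\Phi$.

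### 3.2 First order in momentum

The parity-even action, counterterms included, is even in $k$ and stationary on the modes above. The $O(k)$ on-shell action is therefore $S_{\rm CS}$ evaluated on those modes. The extrinsic-curvature boundary term of [3] is quadratic in the traceless extrinsic curvature and vanishes at infinity.

Pontryagin forms are conformally invariant [11], so we may compute ${\rm tr}\,R\wedge R$ in the metric $-fe^2+d\zeta^2+d\vec x^{\,2}$, with $d\zeta=d\rho/r$. Let $m,n$ run over $\zeta$ and $x^i$. The spin connection is

$$
\omega^0{}_m=\partial_m\sqrt f\;e+\tfrac12\sqrt f\,(d\alpha)_{mn}dx^n,\qquad \omega_{mn}=\tfrac12f\,(d\alpha)_{mn}\,e,
$$

and ${\rm tr}\,R\wedge R=2R^0{}_m\wedge R^0{}_m-R_{mn}\wedge R_{mn}$.

Only $R^0{}_\zeta$ is nonzero on the background. The squares of the other components are thus of second order and multiply $A_t\,e$. They do not contribute:

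- At first order $R_{mn}$ is proportional to $e$.
- The $e$-free part of $R^0{}_i$ has $O(k)$ components along $d\zeta\wedge dx$ and $O(k^2)$ components along $dx\wedge dx$. Its square is $O(k^3)$.

The nonlinear term in $R^0{}_\zeta$ is of second order and proportional to $e$, so it drops out too. To the order we need,

$$
A\wedge{\rm tr}\,R\wedge R=2A\wedge d\omega\wedge d\omega,\qquad \omega\equiv\omega^0{}_\zeta=Ke+\tfrac12N\alpha'. \tag{6}
$$

So $\omega$ acts as one more gauge field, with time component $K$. This is a bulk form of the replacement rule [12, 13], and it survives symmetry breaking. On the mode (4), $\delta\omega=\varpi\equiv K\alpha+\frac12N\alpha'$.

We now expand $S_{\rm CS}$ to second order and integrate by parts so that the background enters only through $dV_t$, $dA_t$ and $dK$. No horizon term arises, because $A_t$ vanishes there. The term at infinity is a local polynomial in the boundary gauge fields. Omitting it leaves the Maxwell momenta as the currents, and these are the covariant currents.

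## 4 Results

Each unit source $X$ determines a triple $\mathbf m_X=(v_X,a_X,\omega_X)=(\delta V,\delta A,\delta\omega)$:

$$
\begin{aligned}
\mathbf m_v&=(1,0,0),\\
\mathbf m_{a,w}&=\big(0,\tfrac12,0\big)\pm\big(\mu_v\beta,\ \tfrac12(g+\mu_+\beta),\ \varpi\big),\\
\mathbf m_\varepsilon&=\textstyle\sum_s\mu_s\mathbf m_s-(V_t,A_t,K).
\end{aligned}
$$

The last term in $\mathbf m_\varepsilon$ is the constant mode $\alpha=-1$, and the sum cancels its boundary gauge fields. The quadratic action of Section 3.2 then gives **all sixteen conductivities, for any $M$, $T$ and $\mu_s$:**

$$
\boxed{\begin{aligned}
\sigma_{XY}=\frac1{2\pi^2}\int_{\rm horizon}^{\rm boundary}\Big[&\big(v_Xv_Y+a_Xa_Y+\tfrac1{12}\omega_X\omega_Y\big)\,dA_t\\
&+(a_Xv_Y+v_Xa_Y)\,dV_t+\tfrac1{12}(a_X\omega_Y+\omega_Xa_Y)\,dK\Big].
\end{aligned}} \tag{7}
$$

For $\phi=0$ we have $g=1$ and $\beta=\varpi=0$, and (7) returns the known values. For example, $\sigma^V_a=(\mu_v^2+\mu_a^2)/4\pi^2+T^2/12$.

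On the three constant modes the integrand is a total derivative. With $\hat\sigma_s=\sigma_s^V-\sum_{s'}\mu_{s'}\sigma_{ss'}$, this yields six relations that hold for every $M$:

$$
\sigma_{vv}=\sigma_{aa}+2\sigma_{aw}+\sigma_{ww}=\frac{\mu_a}{2\pi^2},\qquad \sigma_{av}+\sigma_{wv}=\frac{\mu_v}{2\pi^2},\qquad \hat\sigma_v=-\frac{\mu_a\mu_v}{2\pi^2},
$$

$$
\hat\sigma_a+\hat\sigma_w=\frac{T^2}{12}-\frac{\mu_v^2+\mu_a^2}{4\pi^2},\qquad \sigma^V_\varepsilon-\sum_s\mu_s(\sigma_s^V+\hat\sigma_s)=\frac{\mu_a(\mu_a^2+3\mu_v^2)}{6\pi^2}. \tag{8}
$$

Relations of this type are expected from equilibrium partition functions [14]. They leave four independent nontrivial functions.

The derivations of (5) and (7) did not use the scalar potential, and they also apply to a spontaneous condensate. For a single $U(1)$ with only a gauge anomaly, the ratio of $\sigma^B$ to its normal-phase value is $\int g^2d\eta$ [8]. By (5), **this ratio exceeds $1/3$ at every $T>0$.**

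### 4.1 Conductivities vs. chemical potentials at finite $M$

We focus on the current $\vec J_w$ induced by $\vec B_v$. Integrating by parts, $\int\beta\,d\Phi=-\int\Phi\alpha\,dp$ and $2\int\beta\,dp=\int p^2d\alpha$. Equation (7) becomes

$$
\sigma_{wv}=\frac{\mu_v}{4\pi^2}\Big[1-\int\!\psi\,dp-\mu_+\!\int\!p^2d\alpha\Big]=\frac{\mu_v}{4\pi^2}\int\frac{p\,\Pi}{Nr}\Big(1-\frac{A_t\Phi}{N^2}\Big)d\rho. \tag{9}
$$

Since $\Pi>0$ and $A_t\Phi\le\mu_a\mu_-\,p\,\eta$, we have $\sigma_{wv}/\mu_v>0$ at any density if $\mu_a\mu_-\le0$. The term $A_t\Phi/N^2$ comes from the metric fluctuation and is absent in the probe limit. It can dominate.

**Sign reversal. There is an open set of parameters, with $M>0$ and a nodeless scalar, on which**

$$
\sigma_{wv}/\mu_v<0,\qquad \sigma_{av}/\mu_v>1/2\pi^2 .
$$

Set $r_h=1$ and let $\phi_h$ be small. To leading order the metric is Reissner–Nordström, with $f=(1-u)D$, $D=1+u-Qu^2$ and $6Q=2\mu_v^2+\mu_+^2+\mu_-^2$. The scalar obeys

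$$
\mathcal L\phi\equiv\Big(\frac{f\phi_u}u\Big)_u+\Big[\frac3{4u^3}+\frac{\mu_-^2(1-u)}{4u^2D}\Big]\phi=0 .
$$

Here $p=1-u$ and $\Pi=2\int_u^1\phi^2du/u^2$. With $c=\mu_a\mu_-$, eq. (9) gives

$$
\frac{4\pi^2\sigma_{wv}}{\mu_v}=\int_0^1\frac{\phi^2}{u^2}\,\mathcal F_c\,du+O(\phi_h^4),\qquad \mathcal F_c(u)=\int_0^u\frac{D-c\,u(1-u)}{D^2}\,du. \tag{10}
$$

Fix $Q=9/5$, take $\mu_\pm>0$ and let $\mu_v\to0$. Let $\mu_c^2$ be the lowest value of $\mu_-^2$ with a normalizable regular solution $\phi_c\sim u^{3/2}$, which is positive. We show that the integral in (10) is negative for $\phi_c$. Below, $\vartheta=u/(1-u)$.

*(a) Location of $\mu_c$.* Define $\phi_0>0$ by $u\,\partial_u\ln\phi_0=(3-u^4)/2D$. At $\mu_-^2=6.8$,

$$
-20u^2D\,(1+\vartheta)^8\,\frac{\mathcal L\phi_0}{\phi_0}=26+131\vartheta+243\vartheta^2+213\vartheta^3+145\vartheta^4+115\vartheta^5+\vartheta^6\big[(\vartheta-6)^2+1\big].
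$$

The right side is positive, so pairing with $\phi_c$ gives $\mu_c^2>6.8$.

The trial function $u^{3/2}$ gives $\mu_c^2\int_0^1u(1-u)\,du/D\le33/20$. By Cauchy–Schwarz this integral is at least $25/144$, so $\mu_c^2<10$.

The function $2c=\mu_-^2+\mu_-\sqrt{10.8-\mu_-^2}$ is concave in $\mu_-^2$ and exceeds 12 at both ends of this interval. Hence $c>6$ and $\mathcal F_c\le\mathcal F_6$.

*(b) The function $\phi_c/u$ is increasing.* The scalar equation can be written as

$$
\big[uf\,(\phi_c/u)_u\big]_u=\frac{(1-u)\,(h-\mu_c^2)}{4uD}\,\phi_c,\qquad h=\frac{(1+11.2u^2-14.4u^3)\,D}{u(1-u)} .
$$

Differentiating $h$ gives

$$
-\vartheta^2(1+\vartheta)^4h_\vartheta=(7\vartheta^2-2.5\vartheta-0.8)^2+(0.36-0.45\vartheta^2-0.2\vartheta^3+3.28\vartheta^4)+1.76\vartheta^5+0.44\vartheta^6 .
$$

The second bracket is positive, as one sees separately for $\vartheta\le\frac12$ and $\vartheta\ge\frac12$. So $h$ decreases from $+\infty$ to $-\infty$. The flux $uf(\phi_c/u)_u$ vanishes at both ends, and it first rises and then falls. It is therefore positive.

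*(c) The kernel.* Let

$$
L=\int_0^1\frac{du}D=\frac1{\sqrt{8.2}}\ln\frac{3+\sqrt{8.2}}{3-\sqrt{8.2}}>1.31 .
$$

Elementary integration, together with $\ln5<1.61$, gives

$$
\mathcal F_6(1)=\frac{60-49L}{41}<0,\qquad \int_0^1\mathcal F_6\,du=\frac{130-277L}{123}+\frac{35}{54}(L+\ln5)<0 .
$$

The derivative of $\mathcal F_6$ has the sign of $1-5u+4.2u^2$, which is $+,-,+$. So $\mathcal F_6$ changes sign exactly once, from positive to negative, at some $u_0$. By (b),

$$
\int_0^1\frac{\phi_c^2}{u^2}\,\mathcal F_6\,du\le\frac{\phi_c(u_0)^2}{u_0^2}\int_0^1\mathcal F_6\,du<0 .
$$

For $\mu_-^2$ slightly below $\mu_c^2$, the regular solution is nodeless and has $M>0$, by Sturm comparison. The integral in (10) stays negative by dominated convergence, since $\mathcal F_c=O(u)$. Taking $\phi_h$ and $\mu_v$ small proves the first inequality, and (8) gives the second.

### 4.2 Conductivities vs. $M$ for small chemical potentials

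We now work to leading order in the chemical potentials, keeping the full backreaction of $\phi$. Then $g=\psi$, and (3) gives $K=2\pi Tu^{3/2}$. Equation (7) reduces to

$$
\sigma^V_{a,w}=\frac{T^2}{24}(1\pm I_T),\quad I_T=\int_0^1\psi\,d(u^3);\qquad \sigma_{av,wv}=\frac{\mu_v}{4\pi^2}(1\pm I_B),\quad I_B=\int_0^1\psi\,dp .
$$

For $\mu_a=\mu_w=\mu$, the coefficients $\sigma_{aa}$, $\sigma_{aw}$ and $\sigma_{ww}$ equal $\mu/8\pi^2$ times the $p$-averages of $(1+\psi)^2$, $1-\psi^2$ and $(1-\psi)^2$, respectively.

**Monotonicity. For each $M/T>0$ there is exactly one neutral background. The profile $\psi\in(0,1)$ decreases strictly with $M/T$, both at fixed $u$ and at fixed $p$. All the conductivities just listed are therefore strictly monotonic.**

**Large mass. As $M/T\to\infty$,**

$$
I_T=(T/M)^{\sqrt{17}-1+o(1)},\qquad I_B=(T/M)^{2+o(1)}, \tag{11}
$$

**and for any ratio $\mu_w/\mu_a$,**

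$$
(\sigma_{aa},\sigma_{aw},\sigma_{ww})\to\frac1{16\pi^2}\Big(\mu_++\tfrac73\mu_-,\ \ \mu_++\tfrac23\mu_-,\ \ \mu_++\tfrac13\mu_-\Big). \tag{12}
$$

The decoupling argument in Section 6.4.3 of [5] gives $\mu_+/16\pi^2$ for all three entries. For covariant currents this is correct only when $\mu_-=0$.

For the proof, let a dot denote $d/ds$, with $s=\ln(r/r_h)$. Define $\mathcal W=fe^{-\chi}$, $\nu=-\dot\phi$, $z=\dot\psi/\psi$ and

$$
x=\frac{\phi^2}{4+\phi^2},\quad y=\frac{\mathcal W}{4+\phi^2},\quad b=\frac{3\phi}{4+\phi^2},\quad \tau=\frac\nu b,\quad \theta=\frac{\nu^2}3,\quad \xi=1-(4-\theta)y .
$$

The neutral field equations and (4) read

$$
\dot\chi=2\theta,\qquad \dot{\mathcal W}+(4+\theta)\mathcal W=4+\phi^2,\qquad y\dot\nu=b-\nu,\qquad y(\dot z+z^2-2z)+z=4x. \tag{13}
$$

We have $b^2=\frac94x(1-x)$ and $b_\phi=\frac34(1-x)(1-2x)$. It follows that

$$
\dot x=-\tfrac32\tau x(1-x)^2,\qquad y\dot\tau=1-\tau+y\tau^2b_\phi,
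$$

$$
\dot y=\xi-2\theta y(1-1/\tau),\qquad \dot\xi=-(4+\theta-2\theta/\tau)\,\xi .
$$

The regular solutions are labelled by $\phi_h>0$, and $\tau=\xi=1$ at $s=0$. We repeatedly use the following fact.

**(P)** If $X$ is regular at $s=0$ and $y\dot X+aX\ge0$ with $a(0)>0$, then $X\ge0$. A strict inequality gives $X>0$ for $s>0$.

This holds because $y\simeq s$ near the horizon, so the integrating factor vanishes there.

*Step 1: the background.* Since $b\le\frac34$, we have $0<\nu\le\frac34$, $0<\xi\le e^{-3s}$ and $y<1/(4-\theta)\le\frac{16}{61}$.

At $\tau=\frac43$ we have $\theta\le\frac43x$ and $b_\phi\le\frac34(1-x)$, so $\dot\tau<0$. At $\tau=\frac{39}{40}$, the bound $b_\phi\ge-\frac3{32}$ gives $\dot\tau>0$. Hence

$$
\tfrac{39}{40}<\tau<\tfrac43,\qquad \nu/\phi=\tfrac34\tau(1-x)<1 .
$$

In particular, $\phi$ stays positive and decreases to zero. By (P), $\tau\le1$ while $x\ge\frac12$. Once $\tau>1$, it stays above 1.

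The function $X=1-\nu/\phi$ obeys $\dot X=-(2+X)X+O(x+\xi)$ for $s\ge1$. It decays exponentially, so $0<M<\infty$.

*Step 2: the profile.* By (13), $0<z<4$. Applying (P) to $z-2$ for $x\ge\frac12$, and the same comparison to $z-4x$ afterwards, gives $z\ge\min(2,4x)$.

Next, $\mathcal G=4x-\xi z-yz^2=y[\dot z+(2-\theta)z]$ satisfies

$$
\dot{\mathcal G}+\Big[\tfrac32\tau(1-x)^2+\frac{\xi+2yz}y\Big]\mathcal G=\xi z\big[6-z-\tfrac32\tau(1-x)\big]+yz^2\big[4-\tfrac32\tau(1-x)\big]>0 .
$$

So $\mathcal G>0$. Since $\ddot p/\dot p=\theta-2\le-\frac{29}{16}$, we obtain

$$
yz^2<4x,\qquad z/\dot p\ \text{ is increasing},\qquad (1-p)/\dot p\le\tfrac{16}{29}. \tag{14}
$$

*Step 3: varying the background.* Let $\delta=\partial/\partial\phi_h$ at fixed $s$. By (13), $X=\delta\mathcal W-\frac23\mathcal W\nu\,\delta\phi$ obeys $\dot X+(4+\theta)X=0$ with $X(0)=0$. Hence $\delta\ln y=\frac23(\nu-b)\delta\phi$, and

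$$
y\,\delta\dot\nu+\delta\nu=C\,\delta\phi,\qquad C=\tfrac34(1-x)\big[1-2x+2x(\tau-1)^2\big].
$$

Put $j=\delta\phi/\phi$, $\gamma=\dot j/j$ and $U=\delta\nu/\delta\phi$. Then

$$
y(\dot\gamma+\gamma^2)+(1-2y\nu/\phi)\gamma=\tfrac32x(1-x)\tau(2-\tau),\qquad y\dot U=C-U+yU^2 .
$$

By (P), $\gamma>0$, so $j$ is positive and increasing.

Moreover, $\gamma<2\sqrt x$. This holds at $s=0$, and a crossing would require $\frac32\sqrt x(1-x)\ge2-6y+4y\sqrt x$. The right side exceeds $\frac25+\sqrt x$, and the left side does not. In particular, $j(\infty)$ is finite.

Let $\bar U=(1-x)(1-\frac{16}9x)_+$, where $+$ denotes the positive part. This function is nondecreasing in $s$, with $C\le\frac34\bar U$ and $y\bar U\le\frac14$. So (P) gives $U\le\bar U$, that is,

$$
\delta\theta=2\tau xUj\le2\tau x(1-x)\big(1-\tfrac{16}9x\big)_+\,j .
$$

We integrate this using the equation for $\dot x$ and the monotonicity of $j$. The resulting integral $\int_x^{1}(1-\frac{16}9x')_+\,dx'/(1-x')$ is convex in $x$, vanishes at $x=1$, and equals $1-\frac79\ln\frac{16}7<0.358$ at $x=0$. Therefore

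$$
\delta\theta_+\le\tfrac38(1-x)j,\qquad \int_0^s\delta\theta_+\,ds'\le0.48\,(1-x)j. \tag{15}
$$

*Step 4: varying the profile.* The ratio $Y=\delta z/z$ obeys

$$
yz\dot Y=\Sigma-(4x+yz^2)Y,\qquad \Sigma=2xj\big[4(1-x)-(4x-z)(\tau-1)\big].
$$

If $\tau>1$, then $x<\frac12$ and $z\ge4x$. If $\tau\le1$, then $(z-4x)(1-\tau)\le(1-x)/10$. In both cases $\Sigma\ge7.8\,x(1-x)j$.

Compare $Y$ with $Y_0=0.7(1-x)j$. At the horizon $Y=2(1-x)j>Y_0$. We also have

$$
\dot Y_0/Y_0=\gamma+\tfrac32\tau x(1-x)<2.8\sqrt x,\qquad yz<1.03\sqrt x .
$$

At a first contact, (14) would therefore give

$$
yz(\dot Y-\dot Y_0)\ge(7.8-0.7\cdot11)\,x(1-x)j>0,
$$

which is impossible. So $Y>Y_0$, and $\psi=\exp(-\int_s^\infty z)$ decreases with $\phi_h$ at fixed $u$.

*Step 5: fixed $p$.* Varying the normalized density $\dot p\propto e^{-2s+\chi/2}$ gives

$$
\delta p(s)=-\int_0^\infty p(s_<)\big[1-p(s_>)\big]\,\delta\theta(s')\,ds',
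$$

where $s_<$ and $s_>$ are the smaller and larger of $s$ and $s'$. Using $p\le1$, (14) and (15),

$$
\delta\ln\psi\big|_p=-\int_s^\infty\!\delta z\,ds'-\frac{z\,\delta p}{\dot p}\le\int_s^\infty\! z\Big[-Y+\int_0^{s'}\!\delta\theta_++\tfrac{16}{29}\,\delta\theta_+\Big]ds'<0,
$$

because $0.48+\frac6{29}<0.7$.

*Step 6: from $\phi_h$ to $M/T$.* The temperature is $4\pi T=r_he^{\chi_h/2}(4+\phi_h^2)$, so

$$
\frac M{\pi T}=\frac{4\lim_{s\to\infty}e^s\phi}{4+\phi_h^2}\,\exp\int_0^\infty\theta\,ds .
$$

Varying and integrating by parts gives

$$
\delta\ln(M/T)=j(\infty)+\tfrac23\int_0^\infty\dot\nu\,\phi\,j\,ds .
$$

By Step 1, $\nu$ decreases only where $\phi<2$, and by at most $\frac34$ in total. The second term thus exceeds $-j(\infty)$, and $M/T$ is strictly increasing. It tends to zero with $\phi_h$, since $j(\infty)\ge1/\phi_h$, and it is unbounded by the next step. This proves the monotonicity statement.

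*Step 7: large mass.* Let $\phi_h\to\infty$ and define $s_*$ by $\phi(s_*)=2$. From $ds=-d\phi/\tau b$ we find that $s_*$ is of order $\phi_h^2$ and that $\int\theta\,ds=O(\ln s_*)$. Steps 1 and 6 then give

$$
\ln(M/T)=s_*+O(\ln s_*),\qquad \ln\dot p=-2s+O(\ln s_*).
$$

Where $s$ and $s_*-s$ are both large, $(x,y)\to(1,\frac14)$ and $\dot z=16-2z-z^2+o(1)$. So $z$ relaxes to $z_\infty=\sqrt{17}-1$. Also $\int_{s_*}^\infty z\,ds=O(1)$, by (14). Uniformly in $s$,

$$
\ln\psi=-z_\infty(s_*-s)_++o(s_*).
$$

The weights in $I_B$ and $I_T$ fall as $e^{-2s}$ and $e^{-6s}$. Since $2<z_\infty<6$, eq. (11) follows.

For (12), eq. (2) shows that $d=\dot\eta/\eta-z$ obeys

$$
\dot d+(\dot\eta/\eta+z+2-\theta)\,d=\xi z/y .
$$

This function is positive. The Riccati equation for $\dot\eta/\eta$ bounds it at $s=1$, uniformly in $\phi_h$. Hence $0<\ln(\psi/\eta)=O(e^{-s})$ for $s\ge1$. Since $\psi\to0$ on $s\le s_*/2$, we get $\sup|\psi-\eta|\to0$. For $n=1,2$, therefore,

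$$
\int\psi^nd\eta\to\frac1{n+1},\qquad \int\psi^ndp\to0 .
$$

It remains to bound the gravitational terms in (7). At this order $\dot\alpha=\Phi z\psi/2N^2$ and $N\alpha'=\Phi z\psi e^{-\chi/2}/2r$. Also $\eta\le p\le f$, because $f$ is concave in $p$, and $4\pi Te^{-\chi/2}\le r_h(4+\phi_h^2)$. These give

$$
\int|\varpi\,dK|\le{\rm const}\cdot|\mu_-|\,(4+\phi_h^2)^2\int_0^\infty e^{-2s}\psi\,ds\to0 .
$$

Inserting $dA_t=\frac12(\mu_+dp+\mu_-d\eta)$ in (7) now yields (12).

## 5 Discussion

Anomalous transport in this model is governed by one linear radial problem, eq. (4). The gravitational anomaly enters through the boost connection (6). When $\mu_-\neq0$ it also contributes to the magnetic conductivities $\sigma_{aa}$, $\sigma_{aw}$ and $\sigma_{ww}$, as was seen numerically for a Stückelberg field [15]. It never contributes to $\sigma_{sv}$.

The two exponents in (11) have different origins. The magnetic response is dominated by the scale $M$. The thermal vortical response is dominated by the infrared region, where the broken current has effective dimension $2+\sqrt{17}$.

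Equations (5) and (7)–(9) hold at all densities. Monotonicity and the large-$M$ results are proved at leading order in the chemical potentials, and we have not established monotonicity for the terms proportional to $\mu_-$. Section 4.1 shows that some restriction on the density is unavoidable. The backgrounds with reversed current lie on the normal side of the homogeneous scalar instability, and we have not examined spatially modulated instabilities. It would be interesting to know whether such a reversal can occur at weak coupling, or in the valley currents of Weyl semimetals suggested in [6].
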